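\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Near-optimal clustering with trees of any prescribed depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimum spanning trees of depth at most $D$ define a family of clusterings that runs from Affinity Propagation to single linkage. We show that, for data in a metric space of bounded doubling dimension, their cost can be minimised within a factor $1+\eps$ by a randomised algorithm whose running time is polynomial, with an exponent independent of $D$. The depth bound is met exactly. Earlier polynomial-time approximation schemes for intermediate depths required a constant $D$ and points in the Euclidean plane. The scheme known for doubling metrics took quasi-polynomial time and used one extra level. Our method also applies to hop-constrained Steiner trees and to trees of bounded diameter.
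\end{abstract}

\maketitle

\section{Introduction}

A clustering method based on pairwise dissimilarities has two parts: a cost function, which says what a good cluster looks like, and an algorithm that minimises it. The output can be attributed to the cost function only if the algorithm comes close to the minimum. In this work we give such a guarantee for a whole family of cost functions.

The family is that of Bailly-Bechet, Bradde, Braunstein, Flaxman, Foini and Zecchina \cite{source}. One joins an artificial root to every data point at cost $\lambda$, looks for the cheapest spanning tree of depth at most $D$ (the $D$-MST), and takes the branches at the root as clusters. At $D=2$ this is the problem addressed by Affinity Propagation (AP) \cite{FD}, and without a depth bound it gives single linkage (SL). In \cite{source} the tree is sought with the cavity equations of \cite{steiner}. Their fixed points are optimal when the depth is unconstrained \cite{BBZ}, but no guarantee is given in \cite{source} for the intermediate depths that motivate the model.

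In network design, trees of bounded depth are known as $k$-hop trees. For general metrics the problem is MaxSNP-hard already at $D=2$ \cite{AP99}, and ratios $O(\log n)$ \cite{Althaus} and $1.52\cdot 9^{D-2}$ \cite{KP} are known for $n$ points. A ratio $1+\eps$ therefore needs some assumption on the geometry. For the Euclidean plane, Laue and Matijevi\'c \cite{LM} obtained it in time $(n/\eps)^{O(D/\eps)}$. Fakcharoenphol and Wongwattanakij \cite{FW} reduced the dependence on $D$, reaching $(n/\eps)^{O(\eps^{-2}\log^2(1/\eps)\log D)}$, which is still polynomial only for constant $D$. B\"ohm, Hoeksma, Megow, N\"olke and Simon \cite{Bohm} solved metrics of bounded treewidth exactly in time $n^{O(D)}$. For bounded doubling dimension they deduced a quasi-polynomial algorithm that returns a tree of depth $D+1$ costing at most $1+\eps$ times the optimum for depth $D$.

Here we obtain the ratio $1+\eps$ in time $n^{O(\eps^{-2\kappa})}$ in every metric of fixed doubling dimension $\kappa$, for every $D$, with no extra level. To our knowledge this is new even in the plane when $D$ is part of the input, and even in three dimensions when $D\geq3$ is fixed.

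We use dynamic programming over a random hierarchical partition, following Arora \cite{Arora} and Talwar \cite{Talwar}, with depth labels in the states as in \cite{LM,Bohm}. From Bartal, Gottlieb and Krauthgamer \cite{BGK} we take the rounding of edges to nets and the idea of sampling several radii and letting the program choose among them. Paying for a facility whose neighbourhood is cut at a much larger scale is an idea of Cohen-Addad, Feldmann and Saulpic \cite{CFS}. The obstacle in our problem is that a depth label may take $\log n$ bits, so a cell can exchange only a \emph{constant} number of labels with the outside, while the usual way of reducing the number of crossings (patching) makes the tree deeper. We replace patching by the duplication of vertices at unchanged depth, and choose the radii so that the remaining crossings from different scales do not accumulate.

The next section states the result, gives the equations solved by the algorithm and proves their accuracy. The last section applies the result to clustering and to two problems of network design.

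\section{A Framework for Every Depth}

Let $(V,d)$ be a metric space with $n\geq2$ points, and let $B(x,\rho)$ denote a closed ball. The space has doubling dimension at most $\kappa\geq1$ if every ball is covered by $2^\kappa$ balls of half the radius. Iterating the definition gives the \emph{packing bound}: for $\gamma\geq1$, a ball of radius $\gamma\rho$ contains at most $(4\gamma)^\kappa$ points whose pairwise distances exceed $\rho$. This is the only consequence we use, and it is inherited by subsets of $V$. Constants in $O(\cdot)$ depend only on $\kappa$, and time is counted in arithmetic operations.

We allow slightly more freedom than \cite{source}. Each $v\in V$ can be joined to the root $v^*\notin V$ at its own cost $\lambda_v\geq0$, which need not obey any triangle inequality. There is a nonempty set $K\subseteq V$ of \emph{terminals}, each with a bound $D_v\in\{1,\dots,n\}$. A tree on $v^*$ and a subset of $V$ is \emph{feasible} if it contains each $v\in K$ at most $D_v$ edges from $v^*$. If $\pi(v)$ is the parent of $v$, the energy of the tree is
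\begin{equation}
E=\sum_{v:\,\pi(v)=v^*}\lambda_v+\sum_{v:\,\pi(v)\in V}d(v,\pi(v)),
\end{equation}
and $\OPT$ is its minimum over feasible trees.

\begin{theorem}\label{thm}
For every $\kappa$ there is a randomised algorithm which, given an instance of doubling dimension at most $\kappa$ and $\eps\in(0,1)$, runs in time $n^{O(\eps^{-2\kappa})}$ and returns a feasible tree. With probability at least $1-2^{-n}$ this tree has $E\leq(1+\eps)\OPT$.
\end{theorem}

We take $\eps=2^{-g}$ with $g\geq1$ an integer, and prove the ratio $1+O(\eps)$, which suffices. Until Section~\ref{sec:scale} we suppose that $V$ has diameter at most $2^L$, for an integer $L\geq1$.

A \emph{labelled point} is a pair $u=(v,h)\in V\times\{1,\dots,n\}$, with position $v$ and label $h$. The cost of attaching it, given a set $S$ of labelled points, is
\begin{equation}
c(u,S)=\min\big(\{\lambda_v\}\cup\{d(v,v'):(v',h')\in S,\ h'<h\}\big).
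\end{equation}
A set of labelled points \emph{covers} a terminal $v$ if it contains some $(v,h)$ with $h\leq D_v$.

The algorithm passes messages from small subsets of $V$ to larger ones. It uses families $\mathcal C_0,\dots,\mathcal C_L$ of candidate subsets, with $\mathcal C_L=\{V\}$, and an integer $r=O(\eps^{-2\kappa})$, all specified below. The message $F_j(Z,A,R)$ is indexed by $Z\in\mathcal C_j$ and by two sets of at most $r$ labelled points. Those in $A$ are available as parents, and those in $R$ must be supplied. At level $0$,
\begin{equation}\label{eq:base}
F_0(Z,A,R)=\min_{H\supseteq R,\ |H|\leq r}\Big[\sum_{u\in H}c(u,A\cup H)+\sum_{\substack{v\in K\cap Z\\ \text{not covered by }H}}c\big((v,D_v),A\cup H\big)\Big].
\end{equation}
For $j\geq1$,
\begin{equation}\label{eq:rec}
F_j(Z,A,R)=\min\Big[\sum_sF_{j-1}(Z_s,A_s,R_s)+\sum_{u\in H}c(u,A\cup P)\Big],\qquad P=H\cup\bigcup_sR_s .
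\end{equation}
This minimum runs over partitions of $Z$ into at most $40^\kappa$ sets $Z_s\in\mathcal C_{j-1}$, and over sets $H,A_s,R_s$ of at most $r$ labelled points each, subject to $R\subseteq P$ and $A_s\subseteq A\cup P$. An empty minimum is $\infty$. We write $F=F_L(V,\emptyset,\emptyset)$.

\begin{lemma}\label{lem:sound}
If $F<\infty$, the minimisers in (\ref{eq:base}) and (\ref{eq:rec}) yield a feasible tree with $E\leq F$.
\end{lemma}

\begin{pf}
By induction, a finite message yields a set $M\supseteq R$ that covers $K\cap Z$ and has $\sum_{u\in M}c(u,A\cup M)\leq F_j(Z,A,R)$. At level $0$ take the labelled points paid for in (\ref{eq:base}). At level $j$ take $M=H\cup\bigcup_sM_s$. Then $M\supseteq P$, so $A\cup M$ contains $A\cup P$ and every $A_s\cup M_s$, and the bound follows.

In the set $M$ obtained at the top, keep the smallest label of each position, and attach that position to the root or to the position that attains $c(u,M)$. The kept labels strictly decrease towards the root. We therefore get a tree in which each depth is at most the kept label.
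\end{pf}

The equations may pay for one position several times, and we shall exploit this. A \emph{hierarchy} is a sequence of partitions of $V$, at levels $0,\dots,L$, each refining the next and ending with $\{V\}$. Its parts are called \emph{cells}. A \emph{layout} is a finite collection of \emph{nodes}. Each node carries a labelled point, a level in $\{0,\dots,L\}$ and a \emph{site} in $V$, and has one arc, directed to $v^*$ or to a node of smaller label. Every terminal $v$ must be covered by a node of level $0$ and site $v$. The cost of a layout is the total cost of its arcs, computed from the positions as in $E$. Levels and sites only record where the equations pay for a node.

A node is \emph{inside} a level-$j$ cell $Z$ if its level is at most $j$ and its site lies in $Z$. An arc between two nodes \emph{crosses} $Z$ if exactly one of its two ends (its tail and its head) is inside $Z$. Arcs to $v^*$ never cross. The layout is \emph{$r$-light} if, for every $j$ and every level-$j$ cell $Z$,
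\begin{itemize}
\item[(L1)] the heads of the arcs crossing $Z$ carry at most $r$ distinct labelled points;
\item[(L2)] the nodes of level exactly $j$ that are inside $Z$ and are heads of arcs carry at most $r$ distinct labelled points.
\end{itemize}

\begin{lemma}\label{lem:complete}
Suppose that the level-$j$ cells of a hierarchy belong to $\mathcal C_j$ for all $j$, and that no cell has more than $40^\kappa$ subcells one level down. Then $F$ is at most the cost of any $r$-light layout.
\end{lemma}

\begin{pf}
For a cell $Z$, let $A$ and $R$ be the labelled points of the heads of crossing arcs that are, respectively, not inside and inside $Z$. Let $H$ be the set in (L2). We claim that $F_j(Z,A,R)$ is at most the cost of the arcs whose tails are inside $Z$.

For $j=0$ we have $R\subseteq H$, and each such arc ends at $v^*$ or at a labelled point of $A\cup H$. Each term of (\ref{eq:base}) is thus bounded by the arc of a different node.

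For $j\geq1$, let $Z_s$ be the subcells, with their sets $A_s,R_s$. A node inside $Z$ either has level $j$ or is inside exactly one $Z_s$. Consider an arc whose head is inside $Z$ and whose ends are not both inside one $Z_s$. The labelled point of its head belongs to $H$ or to some $R_s$. Hence $R\subseteq P$ and $A_s\subseteq A\cup P$. For the same reason, for $u\in H$, the cost $c(u,A\cup P)$ is at most that of the arc of a level-$j$ node inside $Z$ carrying $u$. The claim follows from (\ref{eq:rec}) by induction, and at level $L$ it is the lemma.
\end{pf}

It remains to define the candidates and to show that a cheap light layout exists. Only the first task is part of the algorithm.

\subsection{Candidate cells}

For $0\leq j<L$ fix an ordered maximal set $Y_j\subseteq V$ with pairwise distances greater than $2^j$. Suppose that each $y\in Y_j$ is given an integer radius $\rho_{j,y}\in[2^j,2^{j+1})$. We call the pair $(j,y)$ with its radius a \emph{sphere} of level $j$. At level $j$, a point $v$ chooses the first $y\in Y_j$ with $d(v,y)\leq\rho_{j,y}$. Two points share a level-$j$ cell if they make the same choices at all the levels $j,\dots,L-1$.

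This defines a hierarchy whose level-$j$ cells have diameter at most $4\cdot2^j$. The centres chosen at level $j-1$ by the points of such a cell lie in a ball of radius $10\cdot2^{j-1}$, so the cell has at most $40^\kappa$ subcells.

If $v$ chooses $y_0$ at level $j$, the points making the same choice form the ball of $y_0$ with the earlier balls removed. Only centres within $4\cdot2^j$ of $y_0$ matter here. All the cells containing $v$ are therefore determined by the radii indexed by
\[
\Lambda(v)=\{(j,y):d(v,y)\leq6\cdot2^j\},\qquad|\Lambda(v)|\leq24^\kappa L .
\]

For every $(j,y)$ the algorithm samples a sequence of uniform radii, all independently. Put
\begin{equation}\label{eq:J}
J=\big\lceil3\cdot24^\kappa L+2\log_2(4n)\big\rceil .
\end{equation}
For each $v$, it lists all vectors of positive integers $(\sigma_{j,y})_{(j,y)\in\Lambda(v)}$ with sum at most $J$. For each vector it takes the $\sigma_{j,y}$-th sample as $\rho_{j,y}$, and for each $j<L$ it puts the resulting level-$j$ cell of $v$ in $\mathcal C_j$. Only $J$ terms of each sequence are read, although in the analysis we regard the sequences as infinite. There are at most $2^J$ vectors, so $|\mathcal C_j|\leq n2^J$, and all the messages are computed in time $2^{O(L)}n^{O(r)}$.

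\subsection{Hubs and their backups}

Fix an optimal tree, with parents $\pi(v)$ and depths $h(v)$, and put $h(v)=\infty$ for points outside it. Let $\ell(v)$ be the cost of the edge from $v$ to its parent. Moving a vertex under a shallower one increases no depth, so optimality gives
\begin{equation}\label{eq:opt}
h(u)<h(v)<\infty\quad\Longrightarrow\quad\ell(v)\leq d(u,v)\qquad(u,v\in V).
\end{equation}

We first build nets that favour shallow points. Scan $V$ in order of nondecreasing $h$, and keep a point unless it is within distance $1$ of one already kept. Call the result $N_0$. For $j\geq1$, obtain $N_j$ from $N_{j-1}$ in the same way with distance $2^j$. In each scan, map a kept point to itself and a rejected point to one that caused its rejection. Composing these maps sends $v$ to a point $v^{(j)}\in N_j$. For $j<0$ put $N_j=N_0$ and $v^{(j)}=v^{(0)}$. For every $j$, distances in $N_j$ exceed $2^j$ and
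\begin{equation}\label{eq:net}
h(v^{(j)})\leq h(v),\qquad d(v,v^{(j)})\leq\max(1,2^{j+1}).
\end{equation}
Moreover $v^{(j)}$ determines $v^{(j')}$ for $j'\geq j$. For $p\in N_0$ let $\tau(p)=\sup\{j:p\in N_j\}$, which may be infinite.

A \emph{hub} will be a pair $a=(p,i)$ with $i\geq0$, $p\in N_{i-g}$ and $h(p)<\infty$. It has centre $p$, index $i$, size $2^i$ and ball $B_a=B(p,8\cdot2^i)$. Note that $i\leq\tau(p)+g$. A hub stands for $p$ in its role as the head of arcs of length $O(2^i)$.

The initial hubs come from the edges of the tree. If $\pi(v)\in V$, let $i_v$ be the least integer $i\geq0$ with $2^i\geq\ell(v)$, and create the hub
\[
\alpha(v)=\big(\pi(v)^{(i_v-g)},\,i_v\big).
\]
Equal pairs count as one hub. By (\ref{eq:net}), the centre $p$ of $\alpha(v)$ satisfies
\begin{equation}\label{eq:snap}
h(p)<h(v),\qquad d(v,p)\leq2\cdot2^{i_v},\qquad d(v,p)\leq(1+4\eps)\ell(v)+1 .
\end{equation}
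The initial hubs have total size at most $2\,\OPT+n$.

Next we merge hubs where they are crowded, in steps $m=0,1,\dots,L$. The rule is modelled on the dyadic stopping rule in the proof of Frostman's lemma \cite{Mattila}. At step $m$, group the unmerged hubs $(p,i)$ with $i\leq m$ according to $x=p^{(m)}$. If a group has total size at least $2^{m+2}$, declare each of its hubs $a$ merged and set $m(a)=m$. Then take a point $u$ of least depth in $B(x,3\cdot2^m)$, and create the hub $(u^{(m+1-g)},m+1)$ if it does not exist yet. We call it the \emph{successor} of the group. Hubs that are never merged have $m(a)=\infty$.

A successor has at most half the size of its group, and each hub is merged at most once. The total size of all hubs is therefore at most $4\,\OPT+2n$.

Each merged hub $a=(p,i)$, with $m=m(a)$, receives a \emph{backup} $\beta(a)$, to which a duplicate of $p$ can be attached. Let $w(a)$ be the cost of joining $p$ to the centre $p'$ of $\beta(a)$, or to the root if $\beta(a)=v^*$. There are three types.
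\begin{itemize}
\item[(i)] If $\pi(p)\in V$ and $\ell(p)\leq2^m$, then $\beta(a)$ is the successor of the group of $a$. Here $\pi(p)\in B(x,3\cdot2^m)$, so $h(p')\leq h(u)\leq h(\pi(p))<h(p)$. Going through $x$ and $u$ gives $w(a)\leq(2+3+2)2^m$.
\item[(ii)] If $\pi(p)\in V$ and $\ell(p)>2^m$, then $\beta(a)=\alpha(p)$. Here $i_p\geq m+1$, and (\ref{eq:snap}) gives $w(a)\leq2\cdot2^{i_p}\leq4\ell(p)$.
\item[(iii)] If $\pi(p)=v^*$, then $\beta(a)=v^*$ and $w(a)=\ell(p)$.
\end{itemize}
In types (i) and (ii) the backup $(p',i')$ has $i'\geq m+1$ and $d(p,p')\leq4\cdot2^{i'}$. Consequently
\begin{equation}\label{eq:backup}
h(p')<h(p),\qquad i'>i,\qquad B_a\subseteq B_{\beta(a)} .
\end{equation}

We shall duplicate $a$ only when $B_a$ is cut by a sphere of level at least
\begin{equation}\label{eq:k}
k(a)=\max\{m(a)+g,\ \tau(p)+2g\}\geq i+g .
\end{equation}
We call $a$ \emph{exposed at level $j$} if $i\leq j-g<m(a)$. The first part of the next lemma will bound the cost of duplication, and the second will bound the number of crossings that it leaves.

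\begin{lemma}\label{lem:hubs}
(a) The sum of $w(a)\,2^{i-k(a)}$ over all hubs $a=(p,i)$ with $k(a)<\infty$ is $O(\eps)(\OPT+n)$.

(b) For $0\leq j<L$, the hubs exposed at level $j$ and centred in a ball of radius $10\cdot2^j$ have total size at most $W2^j$, where $W=4\eps(44/\eps)^\kappa$.
\end{lemma}

\begin{pf}
(a) A hub of type (i) contributes at most $7\eps2^i$, because $k(a)\geq m(a)+g$, and the total size of the hubs is $O(\OPT+n)$. The hubs of types (ii) and (iii) with a given centre $p$ have distinct indices. They contribute at most
\[
\sum_{i\leq\tau(p)+g}4\ell(p)\,2^{i-\tau(p)-2g}\leq8\eps\,\ell(p),
\]
and the sum of this over $p$ is at most $8\eps\,\OPT$.

(b) These hubs took part in step $m=j-g$ and were not merged. Each of their groups thus had size less than $2^{m+2}=4\eps2^j$. The groups are indexed by points of $N_m$ in a ball of radius $11\cdot2^j$, so there are at most $(44/\eps)^\kappa$ of them.
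\end{pf}

\subsection{Choice of the radii}

The hubs do not depend on the sampled radii. We now use them to single out one hierarchy.

A sphere $(j,y)$ \emph{touches} $a=(p,i)$ if $|d(y,p)-\rho_{j,y}|\leq8\cdot2^i$. This holds whenever $B(y,\rho_{j,y})$ contains some but not all of $B_a$. A uniform radius touches $a$ with probability at most $17\cdot2^{i-j}$. If $i\leq j$, touching requires $d(y,p)\leq10\cdot2^j$, which holds for at most $40^\kappa$ centres $y\in Y_j$.

A hub is \emph{caught at level $j$} if it is exposed at level $j$ and touched by a sphere of that level. Let $X_j$ be the set of hubs of index at most $j$ that are caught at some level $j'\geq j$, so that $X_L=\emptyset$. Put $q_0=68W$ and $q_1=104^\kappa q_0$. Let $t$ be the least positive integer with $12(t+7)q_1\leq2^t$, and put $q=(t+7)q_1$. Then $q=O(\eps^{-2\kappa})$.

Given the radii above level $j$, we call a value of $\rho_{j,y}$ \emph{good} if
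\begin{itemize}
\item[(G1)] the sphere touches at most $q_0$ hubs exposed at level $j$;
\item[(G2)] either $j<t$, or $|d(y,p)-\rho_{j,y}|>2^{j-t}$ for every $(p,i)\in X_{j+1}$.
\end{itemize}
The second condition keeps a new sphere away from the small hubs that were caught higher up.

\begin{lemma}\label{lem:good}
Suppose that all radii of level at least $j$ are good. Then any ball $B(x,16\cdot2^j)$ contains the centres of at most $q$ hubs of $X_j$. If $j\geq1$, at least half of the possible values of each radius of level $j-1$ are good.
\end{lemma}

\begin{pf}
Consider the hubs of $X_j$ centred in the ball. A sphere of level $j'\geq j$ that touches one of them has its centre within $26\cdot2^{j'}$ of $x$. By the packing bound and (G1), at most $q_1$ of these hubs are caught at any one level $j'\geq j$.

We claim that at most one level $j'\geq j+t+6$ catches any of them. Suppose that $(p_1,i_1)$ is caught at level $j_1$ and that $(p_2,i_2)$ is touched by a sphere $(j_2,y)$, with $j_1>j_2\geq j+t+6$. Then $(p_1,i_1)\in X_{j_2+1}$, and
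\[
|d(y,p_1)-\rho_{j_2,y}|\leq d(p_1,p_2)+8\cdot2^{i_2}\leq40\cdot2^j<2^{j_2-t},
\]
contrary to (G2). So at most $t+7$ levels contribute, which proves the first statement.

Now draw $\rho_{j-1,y}$ uniformly. By Lemma~\ref{lem:hubs}(b) the sphere touches at most $17W$ exposed hubs on average, so (G1) fails with probability at most $1/4$. Condition (G2) matters only if $j-1\geq t$, and only for hubs of $X_j$ centred within $3\cdot2^{j-1}$ of $y$. There are at most $q$ of these, and each excludes at most $3\cdot2^{j-1-t}$ of the $2^{j-1}$ values. Thus (G2) fails with probability at most $3q2^{-t}\leq1/4$.
\end{pf}

Going down from level $L-1$, let $\sigma_{j,y}$ be the place of the first good sample in the sequence of $(j,y)$, and let $\rho_{j,y}$ be that sample. From now on we use the hierarchy given by these radii. Conditionally on the sequences of the higher levels, the choices at level $j$ are independent. Each radius is uniform on its good values, and each $\sigma_{j,y}$ is geometric with success probability at least $1/2$. This has two consequences.

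First, the conditional mean of $(3/2)^{\sigma_{j,y}}$ is at most $3$. Markov's inequality and (\ref{eq:J}) give
\begin{equation}\label{eq:index}
\Pr\Big[\sum_{(j,y)\in\Lambda(v)}\sigma_{j,y}>J\Big]\leq3^{|\Lambda(v)|}(2/3)^J\leq\frac1{4n}.
\end{equation}
So with probability at least $3/4$ every cell of the hierarchy is among the candidates, although the algorithm cannot tell which radii are good.

Second, let $a=(p,i)$ have $k(a)<L$, and let $\nu_a$ be the number of cells of level $k(a)$ that meet $B_a$. If $z$ spheres of level at least $k(a)$ touch $a$, then $\nu_a\leq2^z$, since points lying in the same balls make the same choices. Restricting a radius to its good values at most doubles the probability of touching. Taking conditional expectations level by level,
\begin{equation}\label{eq:pieces}
\mathbb E\,\nu_a\leq\prod_{j\geq k(a)}\big(1+34\cdot2^{i-j}\big)^{40^\kappa}\leq\exp\big(68\cdot40^\kappa\,2^{i-k(a)}\big)=1+O\big(2^{i-k(a)}\big).
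\end{equation}

\subsection{A light layout}

Give each vertex $v\neq v^*$ of the optimal tree an \emph{original} node, with labelled point $(v,h(v))$, level $0$ and site $v$. If $\pi(v)=v^*$, attach it to $v^*$. Otherwise make it a \emph{client} of $\alpha(v)$.

Now process the hubs $a=(p,i)$ in order of increasing index. Sort the clients of $a$ into classes according to the cell of level $\min\{k(a),L\}$ that contains their site. Attach the class in the cell of $p$ to the original node of $p$. For each other class create a \emph{copy} of $a$, and attach the class to it. The copy has labelled point $(p,h(p))$, level $i$, and the site of one member of its class. It is attached to $v^*$ if $\beta(a)=v^*$, and becomes a client of $\beta(a)$ otherwise.

Copies arise only when $k(a)<L$, in which case $a$ is merged and $i<L$. By (\ref{eq:backup}), $\beta(a)$ is processed after $a$. By (\ref{eq:snap}) and (\ref{eq:backup}), labels decrease along every arc, so we have a layout. The same two relations give, by induction on the index:
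\begin{itemize}
\item[($*$)] The two ends of an arc from a client of $a=(p,i)$ have levels at most $i$. Their sites lie in $B_a$ and in a common cell of level $\min\{k(a),L\}$.
\end{itemize}

As $p\in B_a$, the hub $a$ has at most $\nu_a-1$ copies, and the arc of each costs $w(a)$. By (\ref{eq:snap}), the layout costs at most
\begin{equation}\label{eq:cost}
(1+4\eps)\OPT+n+\sum_{a:\,k(a)<L}w(a)(\nu_a-1).
\end{equation}
The last sum is nonnegative. By (\ref{eq:pieces}) and Lemma~\ref{lem:hubs}(a), its mean is $O(\eps)(\OPT+n)$. With probability at least $3/4$ it is at most four times its mean.

\begin{lemma}\label{lem:light}
The layout is $r$-light for an integer $r=O(\eps^{-2\kappa})$ that depends only on $\eps$ and $\kappa$.
\end{lemma}

\begin{pf}
All nodes at a position $p$ have label $h(p)$, so it is enough to count positions. Fix a level-$j$ cell $Z$ and a point $x\in Z$.

A node counted in (L2) is a copy of a hub of index $j$ or, if $j=0$, the original node of a hub centre. Its position lies in $N_{j-g}\cap B(x,12\cdot2^j)$, a set of $O(\eps^{-\kappa})$ points.

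For (L1), consider an arc that crosses $Z$ and whose tail is a client of $a=(p,i)$. Its head has position $p$.

\emph{Case 1: $i\leq j+5$, or the head is inside $Z$.} If $i\leq j+5$, then $B_a$ meets $Z$ by ($*$), so $d(x,p)\leq260\cdot2^j$. If $i>j+5$, no copy of $a$ is inside $Z$, so the head is an original node and $p\in Z$. Either way, there are $O(\eps^{-2\kappa})$ possible centres in $N_{j-2g}$.

Suppose instead that $p\notin N_{j-2g}$. Then $\tau(p)+2g<j$ and $i\leq\tau(p)+g<j-g$. Both ends of the arc have level below $j$, so exactly one of their sites is in $Z$. By ($*$), the two sites make different choices at some level $j'$ with $j\leq j'<k(a)$. The ball of the earlier of the two chosen centres contains just one of the sites, so its sphere touches $a$. Since $\tau(p)+2g<j'<k(a)$, definition (\ref{eq:k}) forces $m(a)+g>j'$. Hence $a$ is exposed, and caught, at level $j'$. So $a\in X_j$, and $d(x,p)\leq12\cdot2^j$. Lemma~\ref{lem:good} leaves at most $q$ possibilities.

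\emph{Case 2: $i>j+5$ and the tail is inside $Z$.} Put $B=B(x,12\cdot2^j)$. The tail is the original node of a point of $Z$, or a copy of a hub $a'=(p',i')$ with $i'\leq j$, $p'\in B$ and $\beta(a')=a$. Therefore either $a=\alpha(v)$ for some $v\in B$, or $a$ is the type (i) backup of such a hub $a'$.

Consider all $v\in B$ with $\pi(v)\in V$ and $i_v>j+5$. Each has $\ell(v)>32\cdot2^j$, which exceeds the diameter of $B$. By (\ref{eq:opt}) they all have the same depth. For two of them, applying (\ref{eq:opt}) to $v$ and $\pi(v')$ gives
\[
\ell(v)\leq\ell(v')+24\cdot2^j<2\ell(v').
\]
So $i_v$ takes at most two values. For each value $i$, the centres of the hubs $\alpha(v)$ lie in $N_{i-g}\cap B(x,3\cdot2^i)$, a set of $O(\eps^{-\kappa})$ points.

Finally, consider the hubs $a'$ above whose backup is of type (i). Each has index at most $j$ and is merged at a step later than $j$. Two of them with the same value of $p'^{(j)}$ belong to the same group at every step from $j$ until they are merged, so they have the same backup. The value $p'^{(j)}$ lies in $N_j\cap B(x,14\cdot2^j)$, which leaves $O(1)$ possibilities for $a$.
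\end{pf}

The algorithm uses this $r$. By (\ref{eq:index}), (\ref{eq:cost}) and Lemmas~\ref{lem:sound}, \ref{lem:complete} and \ref{lem:light}, with probability at least $1/2$ it finds a feasible tree with
\begin{equation}\label{eq:additive}
E\leq(1+O(\eps))\OPT+O(n),
\end{equation}
in time $2^{O(L)}n^{O(\eps^{-2\kappa})}$. If $F=\infty$ it attaches every terminal to the root, so its output is always feasible.

\subsection{Choice of the length scale}\label{sec:scale}

For a terminal $v$, put $U_v=\lambda_v$ if $D_v=1$, and $U_v=\min_{u\in V}(d(v,u)+\lambda_u)$ otherwise. Let $U=\max_{v\in K}U_v$. By the triangle inequality, the path from $v$ to the root in a feasible tree costs at least $U_v$. Conversely, attach to the root the terminals with $D_v=1$ and a minimiser $u$ for each other terminal, and attach the remaining terminals to their minimisers. This tree is feasible and costs at most $nU$. Hence $U\leq\OPT\leq nU$.

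If $U=0$, that tree is optimal. Otherwise rescale all costs so that $U=n/\eps$. Link two points when their distance is at most $nU$. An optimal tree has no edge between different components of this graph, so the components are independent instances whose optima add up to $\OPT$. Single points and components without terminals are trivial. Every component has diameter at most $n^3/\eps$, so we may take $L=\lceil\log_2(n^3/\eps)\rceil$.

Run the algorithm $2n$ times on each component and keep the best tree. With probability at least $1-n4^{-n}\geq1-2^{-n}$, the bound (\ref{eq:additive}) holds in all components, each with its own number of points. The additive terms then sum to $O(n)=O(\eps U)\leq O(\eps)\OPT$. The total time is $(n/\eps)^{O(1)}n^{O(\eps^{-2\kappa})}=n^{O(\eps^{-2\kappa})}$. This proves Theorem~\ref{thm}.

\section{Applications to clustering and network design}

Each problem below has a randomised polynomial-time approximation scheme in every fixed doubling dimension, with the depth or diameter bound given as part of the input. This includes points of $\mathbb R^\delta$ under any norm, for fixed $\delta$, since then $\kappa=O(\delta)$.

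\subsection{Between Affinity Propagation and Single Linkage}

With $K=V$, $\lambda_v=\lambda$ and $D_v=\min\{D,n\}$, the energy $E$ is the one minimised in \cite{source}. For $D=2$, the children of the root are the exemplars of AP with similarities $-d(u,v)$ and preference $-\lambda$. This is a facility location problem, for which a faster scheme is available \cite{CFS}. For $D\geq n$, an ordinary minimum spanning tree solves the problem exactly and gives the SL clusters. Theorem~\ref{thm} covers all the depths between these two limits with one polynomial bound. It also allows a separate preference for each point, as AP does.

\subsection{Hop-constrained spanning and Steiner trees}

In \cite{LM,FW,Bohm} the root is a point $z$ of the metric space. Apply the algorithm to $V\setminus\{z\}$ with $\lambda_v=d(v,z)$. Taking every point as a terminal gives the hop-constrained spanning tree problem, and a general $K$ gives the Steiner problem. Compared with \cite{LM,FW}, this removes the hop bound from the exponent and removes the restriction to the plane. Compared with the result of \cite{Bohm} for doubling metrics, the time becomes polynomial and the additional hop disappears.

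\subsection{Trees of bounded diameter}

Here there is no root, and every path in the tree must have at most $\Delta\geq2$ edges. For $\Delta=2D$, this holds exactly when all vertices are within $D$ edges of some vertex $z$, so we try every $z$ as the root. For $\Delta=2D+1$, it holds exactly when there is an edge $zz'$ such that all vertices are within $D$ edges of $z$ or $z'$. We try every pair, solve the instance on $V\setminus\{z,z'\}$ with $\lambda_v=\min\{d(v,z),d(v,z')\}$, and add the edge $zz'$. In both cases the cheapest tree found is within a factor $1+\eps$ of the optimum whenever the run for an optimal centre succeeds.

\subsection{Conclusion}

For data of bounded intrinsic dimension, the shallow-tree energy can be approximated to any fixed accuracy in polynomial time, uniformly in the depth. The reason is structural: after duplicating vertices at a small relative cost, an optimal tree meets each cell of a suitable hierarchy through a constant number of labelled points. Some restriction on the metric is necessary unless $\mathrm P=\mathrm{NP}$ \cite{AP99}.

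The exponent is large, and we do not propose the algorithm as a practical substitute for the cavity equations. The proof uses the triangle inequality, so it does not cover squared distances or alignment scores. We leave open whether the scheme can be made deterministic, and whether $\eps$ can be removed from the exponent of $n$.

\end{document}
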